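\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\bS}{\mathbb S}

\title[Fourier inversion and WRT invariants]{Fourier inversion and
Witten-Reshetikhin-Turaev invariants of links in lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of Gilmer's theorems on the $SU(2)$
Witten-Reshetikhin-Turaev invariants of links in $L(p,q)$. His formula for a
colored meridian is obtained by induction from one Fourier transform identity.
Fourier inversion then shows that, over a field of rational functions, the rank
of the invariants on the skein module is the number of squares modulo $p$. So
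they separate skein classes exactly when $p$ is a prime or twice an odd prime.
His result on the integral skein module for $p=9$ follows without a computer.
We also show that the invariants separate integral skein classes exactly when
$p$ is not divisible by four and has at most one odd prime factor.
\end{abstract}

\maketitle

\section{Introduction}

Let $w_r(M,J)$, $r\ge2$, be the $SU(2)$ Witten-Reshetikhin-Turaev (WRT)
invariant \cite{W,RT} of a framed link $J$ in a closed oriented 3-manifold $M$.
Gilmer \cite{G} computed these invariants for links in lens spaces, and studied
when they determine the skein class of the link. Theorems 1, 2 and 3 below are
his, and our purpose is to prove them more simply. We use his normalization of
$w_r$, which is recalled in \S2.

Write $\xi_n=e^{2\pi i/n}$, and let $S(M)$ be the Kauffman bracket skein module
over $\Lambda=\Z[A,A^{-1}]$. The invariant $w_r$ is defined on $S(M)$, with $A$
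acting as $-\xi_{4r}$. For coprime $p\ge2$ and $q$, the lens space $L(p,q)$ is
$-p/q$ surgery on the unknot. Let $\alpha$ be the core of a solid torus, and
define skein elements $e_c$, $c\in\Z$, by $e_{-1}=0$, $e_0=1$ and
$e_{c+1}+e_{c-1}=\alpha e_c$. Placing $e_c$ along a zero-framed meridian of the
unknot gives $\mu_c\in S(L(p,q))$. Put $N=\lfloor p/2\rfloor$. Hoste and
Przytycki \cite{HP} proved that $S(L(p,q))$ is free on $0,1,\dots,N$ parallel
meridians. Equivalently, $\mu_0,\dots,\mu_N$ is a basis.

Let $s(q,p)$ be the Dedekind sum; $12p\,s(q,p)$ is an integer \cite{RG}. Let
\[
\cG_p(k,b)=\sum_{n\bmod p}\xi_p^{kn^2+bn},
\]
and note that $\cG_p(k,-b)=\cG_p(k,b)$. With $l=c+1$, define the Laurent
polynomial
\[
f_{p,q,c,k}(z)=\frac{i(-1)^l}{\sqrt{2p}}\,z^{12p\,s(q,p)+q(l^2-1)}
\left(\cG_p(qk,ql+1)z^{2l}-\cG_p(qk,ql-1)z^{-2l}\right).
\]

\begin{theorem}[Gilmer]
For all $c\in\Z$ and all $r\ge2$ with $r\equiv k\pmod p$,
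\[
\sqrt r\;w_r(L(p,q),\mu_c)=f_{p,q,c,k}(\xi_{4pr}).
\]
\end{theorem}

The case $c=0$ is due to Jeffrey \cite{J}. She computes the action of a general
element of $SL(2,\Z)$ on the state space of the torus, applying Gauss sum
reciprocity along a continued fraction. Gilmer starts from her formula, and
corrects its phase using Maslov indices and the Rademacher function. Her method
is carried over to other theories in \cite{HT,Q}. Another route applies
reciprocity in several variables to a plumbing \cite[Appendix A]{GPPV}.

In \S2 we keep Jeffrey's idea of applying one-variable reciprocity repeatedly,
but we take Theorem 1 itself as the induction hypothesis. Dedekind reciprocity
then cancels the framing anomaly at each step. We do not need her formula, the
representation of $SL(2,\Z)$, Maslov indices or the Rademacher function.

Let $\cR=\C(z)$, and let $\bS(L(p,q))=S(L(p,q))\otimes_\Lambda\cR$, where
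$A=-z^p$. This vector space contains $S(L(p,q))$. For
$\cJ=\sum_{c=0}^NC_c(z)\mu_c$, one defines $w_r(L(p,q),\cJ)$ by setting
$z=\xi_{4pr}$, omitting the finitely many $r$ at which some $C_c$ has a pole.
Define an $\cR$-linear map $\Psi:\bS(L(p,q))\to\cR^p$ by
\begin{equation}\label{psi}
\Psi(\mu_c)=\bigl(f_{p,q,c,k}(z)\bigr)_{k\bmod p}
\end{equation}
for $0\le c\le N$. By Theorem 1, the $k$th entry of $\Psi(\cJ)$ takes the value
$\sqrt r\,w_r(L(p,q),\cJ)$ at $\xi_{4pr}$ when $r\equiv k\pmod p$. Infinitely
many values determine a rational function. So \eqref{psi} holds for every
$c\in\Z$, and the kernel of $\Psi$ consists of the classes whose WRT invariants
all vanish. The omitted values of $r$ do not matter, since we may clear
denominators in any element of the kernel.

Let $\#_p$ be the number of squares in $\Z/p$, including zero.

\begin{theorem}
The map $\Psi$ has rank $\#_p$. The invariants $w_r$, $r\ge2$, separate the
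elements of $\bS(L(p,q))$ if and only if $p$ is a prime or twice an odd prime.
\end{theorem}

The second sentence is \cite[Theorem 2]{G}. The proof there uses the explicit
evaluation of generalized Gauss sums, an estimate of $\#_p$ in five cases,
three Vandermonde determinants, and separate calculations for $p=4$ and $p=9$.
Our main simplification is to regard $\cG_p(k,b)$ as the Fourier transform of
$n\mapsto\xi_p^{kn^2}$, and not to evaluate it at all. This gives the exact
rank for every $p$ at once (\S3 and \S4).

\begin{theorem}[Gilmer]
The invariants $w_r$, $r\ge2$, separate the elements of $S(L(9,q))$.
\end{theorem}

In \cite{G} this rests on a computer calculation of the kernel of $\Psi$. In
\S5 we obtain it by comparing exponents of $z$ modulo $p$. In \S6, which is not
needed for Theorems 1--3, we carry the same argument through for all $p$.

\begin{theorem}
The invariants $w_r$, $r\ge2$, separate the elements of $S(L(p,q))$ if and only
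if $p$ is not divisible by four and has at most one odd prime factor.
\end{theorem}

The failure for $4\mid p$ is \cite[Corollary 2]{G}. We have not found the full
classification in the literature. The closest work we know is Kitaeff's study
\cite{K} of the Gilmer-Masbaum evaluation map \cite{GM} for mapping tori of
powers of a Dehn twist. He shows that injectivity fails when the power has two
distinct odd prime factors, by finding proportional Gauss sums, as we do in
\S6. He leaves higher odd prime powers and their doubles undecided for those
manifolds.

\section{Proof of Theorem 1}

Fix $r$. Put $a^x=e^{2\pi ix/4r}$ for rational $x$, and let
\[
\zeta=\xi_8,\qquad \kappa=\zeta a^{-1},\qquad
\eta=\frac{a^2-a^{-2}}{i\sqrt{2r}},\qquad
[l]=\frac{a^{2l}-a^{-2l}}{a^2-a^{-2}}.
\]
Set $\nu_l=(-1)^{l-1}e_{l-1}$ and $\omega=\eta\sum_{j=1}^{r-1}[j]\nu_j$. Suppose
$M$ is surgery on a framed link $L\subset S^3$ whose linking matrix has
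signature $\sigma$. The invariant of \cite{BHMV2,G}, with weight zero, is
\[
w_r(M,J)=\eta\,\kappa^{-3\sigma}\langle L(\omega)\cup J\rangle ,
\]
where each component of $L$ carries $\omega$ and the Kauffman bracket is taken
at $A=-a$. We use three standard rules \cite{BHMV1}, valid for $l\in\Z$ and
$1\le j\le r-1$. A zero-framed unknot carrying $\nu_l$ has bracket $[l]$.
Raising the framing of a curve carrying $\nu_l$ by one contributes a factor
$a^{l^2-1}$. A zero-framed meridian carrying $\nu_l$, around a curve carrying
$\nu_j$, contributes a factor $[jl]/[j]$.

We also use two classical reciprocity laws. For positive integers $u,v$ with
$uv$ even, and $b\in\Z$, one has \cite[Theorem 1.2.2]{BEW}
\begin{equation}\label{gauss}
\frac1{\sqrt v}\sum_{x\bmod v}e^{\pi i(-ux^2+2bx)/v}
=\frac{\zeta^{-1}e^{\pi ib^2/uv}}{\sqrt u}
\sum_{n\bmod u}e^{\pi i(vn^2+2bn)/u}.
\end{equation}
The Dedekind sum $s(q,p)$ is odd and $p$-periodic in $q$, and for coprime
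$p,q\ge1$ it satisfies \cite{RG}
\begin{equation}\label{dedekind}
12s(p,q)+12s(q,p)=\frac pq+\frac qp+\frac1{pq}-3.
\end{equation}

In this section we allow $p=1$. For $q$ prime to $p$ and $l\in\Z$, let
\[
K_{p,q}(l)=\frac{a^{12s(q,p)}}{\sqrt p}
\sum_{\substack{x\bmod 2rp\\ x\equiv l\bmod 2r}}a^{(q(x^2-1)+2x)/p},
\qquad
D_{p,q}(l)=\frac{K_{p,q}(l)-K_{p,q}(-l)}{i\sqrt{2r}}.
\]
The function $D_{p,q}$ is odd and $2r$-periodic. As $x^2\equiv l^2\pmod{4r}$ in
the sum,
\begin{equation}\label{twist}
D_{p,q+p}(l)=a^{l^2-1}D_{p,q}(l).
\end{equation}
Writing $x=l+2rn$ gives
\begin{equation}\label{K}
K_{p,q}(l)=p^{-1/2}\,a^{12s(q,p)+(q(l^2-1)+2l)/p}\;\cG_p(qr,ql+1).
\end{equation}
Put $W_{p,q}(l)=w_r(L(p,q),(-1)^{l-1}\mu_{l-1})$. By \eqref{K}, Theorem 1 says
that $W_{p,q}=D_{p,q}$.

\begin{lemma}\label{fourier}
For coprime $p,q\ge1$,
\[
\frac1{\sqrt{2r}}\sum_{j\bmod 2r}a^{2jl}K_{q,-p}(j)=\zeta^{-1}a^3K_{p,q}(l).
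\]
\end{lemma}

\begin{proof}
Let $b=ql+1$. Merge the sums over $j$ and $x$, and apply \eqref{gauss} with
$u=p$ and $v=2rq$. The left side becomes
\[
\frac{a^{p/q-12s(p,q)}}{\sqrt{2rq}}\sum_{x\bmod 2rq}a^{(-px^2+2bx)/q}
=\frac{\zeta^{-1}}{\sqrt p}\;a^{p/q-12s(p,q)+b^2/pq}\;\cG_p(qr,b).
\]
By \eqref{dedekind}, the last exponent of $a$ equals
$3+12s(q,p)+(q(l^2-1)+2l)/p$. Now compare with \eqref{K}.
\end{proof}

A Rolfsen twist \cite[\S5.3]{GS} changes the surgery coefficient $-p/(q+p)$ to
$-p/q$ and raises the framing of the meridian by one. So $W$ also satisfies
\eqref{twist}, and we may assume $0\le q<p$. We induct on $p$. For $p=1$ we have
an unknot in $S^3$, and $W_{1,0}(l)=\eta[l]=D_{1,0}(l)$.

For $p>1$, write $p=mq-q'$ with $0\le q'<q$. Recall \cite[\S5.3]{GS} that
$L(p,q)$ is surgery on a chain of unknots with negative definite linking matrix.
The first component has framing $-m$, and our meridian encircles it. The
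remaining components form the chain for $L(q,q')$, which is empty if $q=1$, and
the first component is in the position of the meridian for that chain.
Expanding $\omega$ on the first component, we get
\[
W_{p,q}(l)=\kappa^3\sum_{j=1}^{r-1}\eta\,[jl]\,a^{-m(j^2-1)}\,W_{q,q'}(j).
\]
By induction and \eqref{twist}, $a^{-m(j^2-1)}W_{q,q'}(j)=D_{q,-p}(j)$. This is
odd and $2r$-periodic in $j$, and $\eta[jl]=(a^{2jl}-a^{-2jl})/(i\sqrt{2r})$.
Hence
\[
W_{p,q}(l)=\frac{\kappa^3}{i\sqrt{2r}}\sum_{j\bmod 2r}a^{2jl}D_{q,-p}(j)
=\frac{\kappa^3a^3}{i\zeta}\,D_{p,q}(l)=D_{p,q}(l),
\]
where the second equality is Lemma \ref{fourier} for $l$ and for $-l$. \qed

\section{Proof of Theorem 2 (only if part)}

For $b\in\Z$, let $g_b=\bigl(\cG_p(qk,b)\bigr)_{k\bmod p}\in\C^p$. It depends
only on $\pm b$ modulo $p$. By \eqref{psi}, up to sign and a nonzero factor
independent of $l$, the vector $\Psi(\mu_{l-1})$ is
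\begin{equation}\label{v}
v_l=z^{ql^2+2l}\,g_{ql+1}-z^{ql^2-2l}\,g_{ql-1}.
\end{equation}

\begin{lemma}\label{span}
The vectors $g_b$ span a subspace of $\C^p$ of dimension $\#_p$.
\end{lemma}

\begin{proof}
We have $g_b=\sum_n\xi_p^{bn}\chi_n$, where $\chi_n$ is the character
$k\mapsto\xi_p^{qn^2k}$ of $\Z/p$. The matrix $(\xi_p^{bn})$ is invertible, so
the $g_b$ and the $\chi_n$ have the same span. There are $\#_p$ distinct
characters among the $\chi_n$, and distinct characters are linearly independent.
\end{proof}

\begin{lemma}\label{squares}
We have $\#_p\le N+1$, with equality if and only if $p$ is a prime or twice an
odd prime.
\end{lemma}

\begin{proof}
There are $N+1$ residues up to sign. So $\#_p\le N+1$, and equality means that
$x^2\equiv y^2$ implies $x\equiv\pm y\pmod p$. This holds for a prime. It then
holds for twice an odd prime, as signs are irrelevant modulo two. If $4\mid p$,
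it fails for $x=p/2$, $y=0$. In all other cases the odd part of $p$ is
composite, so $p=uv$ with $u,v\ge3$, and it fails for $x=u+v$, $y=u-v$.
\end{proof}

By \eqref{v} and Lemma \ref{span}, the rank of $\Psi$ is at most $\#_p$. Its
domain has dimension $N+1$. So by Lemma \ref{squares}, $\Psi$ can be injective
only if $p$ is a prime or twice an odd prime.

\begin{remark}
The corresponding step in the arXiv version of \cite{G} uses its Lemma 1, which
asserts that $\cG_p(k,b)$ depends only on $b^2$ modulo $p$ when $k\not\equiv0$.
This needs a further hypothesis, since $\cG_9(3,0)=3(1+2\xi_3)$ while
$\cG_9(3,3)=3(2+\xi_3^2)$. The argument above shows that the theorem is
unaffected.
\end{remark}

\section{Proof of Theorem 2 (if part)}

As in \cite[\S4]{G}, we pass to leading terms. For each $b$, choose $l_b>0$ with
$ql_b+1\equiv b\pmod p$. By \eqref{v}, the image of $\Psi$ contains
\[
g_b-z^{-4l_b}g_{b-2},
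\]
which tends to $g_b$ as $z\to\infty$. By Lemma \ref{span}, the matrix with
columns $g_b$ has a nonzero minor of size $\#_p$. The same minor of the matrix
with the displayed columns has a nonzero limit, so it is nonzero. Thus $\Psi$
has rank exactly $\#_p$. If $p$ is a prime or twice an odd prime, this is $N+1$
by Lemma \ref{squares}, and $\Psi$ is injective. \qed

\section{Proof of Theorem 3}

\begin{lemma}\label{criterion}
Suppose that for each $t$, the vectors $g_b$ with $0\le b\le N$ and
$b^2\equiv t\pmod p$ are linearly independent over $\C$. Then $\Psi$ is
injective on $S(L(p,q))$.
\end{lemma}

\begin{proof}
Take $l_b$ as in \S4. Suppose $\sum_{b=0}^NC_b(-z^p)\,v_{l_b}=0$, with
$C_b\in\Lambda$ not all zero. For $C_b\ne0$, let
$E_b=ql_b^2+2l_b+p\deg C_b$, where $\deg$ is the highest exponent of $A$. By
\eqref{v}, the highest term of the $b$th summand is a nonzero multiple of
$z^{E_b}g_b$. Moreover
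\[
qE_b+1\equiv(ql_b+1)^2\equiv b^2\pmod p.
\]
Let $E$ be the largest $E_b$. The coefficient of $z^E$ is then a nontrivial
relation among the $g_b$ with $b^2\equiv qE+1$, a contradiction. So
$\Psi(S(L(p,q)))$ has rank $N+1$ over $\Lambda$. The kernel is thus a submodule
of rank zero in a free module, and is zero.
\end{proof}

Let $p=9$. The substitution $n\mapsto n+4b$ gives
$\cG_9(1,b)=\xi_9^{2b^2}\cG_9(1,0)=3\xi_9^{2b^2}$, so no $g_b$ is zero. Among
$0,\dots,4$, only $0$ and $3$ have the same square. The entry $k=0$ of $g_0$ is
$9$, and that of $g_3$ is $0$, so these two vectors are independent. Lemma
\ref{criterion} now gives Theorem 3. \qed

\section{Proof of Theorem 4}

\subsection*{The case $4\mid p$}
For odd $b$, the substitution $n\mapsto n+p/2$ changes the sign of
$\cG_p(k,b)$, so $g_b=0$. Thus $v_2=0$, and the basis element $\mu_1$ is in the
kernel of $\Psi$.

\subsection*{The case $p$ has two distinct odd prime factors}
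Let $h_b=z^tg_b$, where $0\le t<p$ and $qt+1\equiv b^2\pmod p$. It depends only
on $\pm b$ modulo $p$. Since $(ql\pm1)^2=q(ql^2\pm2l)+1$, equation \eqref{v}
puts every $v_l$ in the $\Lambda$-span of $h_0,\dots,h_N$. By the Chinese
remainder theorem, there is a $u$ with $1<u\le N$ and $u^2\equiv1\pmod p$. The
substitution $n\mapsto un$ gives $g_u=g_1$, and so $h_u=h_1$. Thus
$\Psi(S(L(p,q)))$ has rank at most $N$ over $\Lambda$, and $\Psi$ is not
injective on $S(L(p,q))$.

\subsection*{The case $p$ is a power of an odd prime}
By Lemma \ref{criterion}, it is enough to prove the following.

\begin{lemma}\label{power}
Let $p$ be one or a power of an odd prime. Let $B$ be a set of integers with the
same square modulo $p$, no two of which are congruent up to sign. Then the
functions $k\mapsto\cG_p(k,b)$, $b\in B$, are linearly independent.
\end{lemma}

\begin{proof}
Suppose $\sum_{b\in B}\lambda_b\,\cG_p(k,b)=0$ for all $k$ is a nontrivial
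relation. Shrinking $B$, we may assume that every $\lambda_b$ is nonzero. Let
$d$ be the greatest common divisor of $p$ and all the elements of $B$. Write
$p=dP$ and $b=d\beta_b$. We claim that
\[
F(m)=\sum_{b\in B}\lambda_b\,\xi_P^{m\beta_b^2}
\]
vanishes for every integer $m$.

If $\gcd(m,p)$ divides $d$, choose $k$ with $4km\equiv-d\pmod p$. The
substitution $n\mapsto n+2m\beta_b$ gives
$\cG_p(k,b)=\xi_P^{m\beta_b^2}\cG_p(k,0)$. As $p$ is odd,
\[
|\cG_p(k,0)|^2=\sum_{x,y\bmod p}\xi_p^{kxy}=p\gcd(k,p)\ne0.
\]
So $F(m)=0$. In particular $F(d)=0$. If $\gcd(m,p)$ does not divide $d$, then
$d\mid m$, because $p$ is a prime power. For multiples $m$ of $d$, the root of
unity $\xi_P^{m\beta_b^2}=\xi_p^{(m/d)b^2}$ is independent of $b\in B$. So
$F(m)$ is a multiple of $F(d)$. This proves the claim.

By the choice of $d$, some $\beta_b$ is prime to $P$. Since $F=0$ and distinct
characters are independent, there is a $b'\ne b$ in $B$ with
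$\beta_{b'}^2\equiv\beta_b^2\pmod P$. A unit modulo an odd prime power has at
most two square roots, so $\beta_{b'}\equiv\pm\beta_b\pmod P$. Then
$b'\equiv\pm b\pmod p$, a contradiction.
\end{proof}

\subsection*{The case $p=2p'$, with $p'$ one or a power of an odd prime}
Writing $n=p'x+2y$, with $x$ modulo $2$ and $y$ modulo $p'$, gives
\[
\cG_p(k,b)=\bigl(1+(-1)^{k+b}\bigr)\,\cG_{p'}(2k,b).
\]
The integers $0\le b\le N$ with a given square modulo $p$ all have the same
parity. Hence no two of them are congruent up to sign modulo $p'$. As $k$ runs
over the integers of that parity, $2k$ runs over all residues modulo $p'$. So
Lemma \ref{power} for $p'$ gives the hypothesis of Lemma \ref{criterion}
for $p$. \qed

\begin{thebibliography}{BHMV2}

\bibitem[BEW]{BEW} B. C. Berndt, R. J. Evans, K. S. Williams,
\emph{Gauss and Jacobi sums}, Wiley, 1998.

\bibitem[BHMV1]{BHMV1} C. Blanchet, N. Habegger, G. Masbaum, P. Vogel,
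\emph{Three-manifold invariants derived from the Kauffman bracket},
Topology \textbf{31} (1992), 685--699.

\bibitem[BHMV2]{BHMV2} C. Blanchet, N. Habegger, G. Masbaum, P. Vogel,
\emph{Topological quantum field theories derived from the Kauffman bracket},
Topology \textbf{34} (1995), 883--927.

\bibitem[G]{G} P. M. Gilmer, \emph{Skein theory and Witten-Reshetikhin-Turaev
invariants of links in lens spaces}, Comm. Math. Phys. \textbf{202} (1999),
411--419; arXiv:math/9801132.

\bibitem[GM]{GM} P. M. Gilmer, G. Masbaum, \emph{On the skein module of the
product of a surface and a circle}, arXiv:1804.05746.

\bibitem[GS]{GS} R. E. Gompf, A. I. Stipsicz, \emph{4-manifolds and Kirby
calculus}, Amer. Math. Soc., 1999.

\bibitem[GPPV]{GPPV} S. Gukov, D. Pei, P. Putrov, C. Vafa, \emph{BPS spectra and
3-manifold invariants}, arXiv:1701.06567.

\bibitem[HT]{HT} S. K. Hansen, T. Takata, \emph{Reshetikhin-Turaev invariants of
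Seifert 3-manifolds for classical simple Lie algebras, and their asymptotic
expansions}, arXiv:math/0209403.

\bibitem[HP]{HP} J. Hoste, J. H. Przytycki, \emph{The $(2,\infty)$-skein module
of lens spaces; a generalization of the Jones polynomial}, J. Knot Theory
Ramifications \textbf{2} (1993), 321--333.

\bibitem[J]{J} L. C. Jeffrey, \emph{Chern-Simons-Witten invariants of lens
spaces and torus bundles, and the semiclassical approximation}, Comm. Math.
Phys. \textbf{147} (1992), 563--604.

\bibitem[K]{K} E. Kitaeff, \emph{The Gilmer-Masbaum map is not injective on the
skein module}, arXiv:2410.23153.

\bibitem[Q]{Q} K. Qazaqzeh, \emph{The Witten-Reshetikhin-Turaev invariants of
lens spaces}, arXiv:0705.0874.

\bibitem[RG]{RG} H. Rademacher, E. Grosswald, \emph{Dedekind sums}, Carus Math.
Monographs 16, Math. Assoc. Amer., 1972.

\bibitem[RT]{RT} N. Reshetikhin, V. G. Turaev, \emph{Invariants of 3-manifolds
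via link polynomials and quantum groups}, Invent. Math. \textbf{103} (1991),
547--597.

\bibitem[W]{W} E. Witten, \emph{Quantum field theory and the Jones polynomial},
Comm. Math. Phys. \textbf{121} (1989), 351--399.

\end{thebibliography}

\end{document}
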